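\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ALG}{\text{\rm ALG}}
\newcommand{\SOPT}{\text{\rm S-OPT}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}

\title{Online Matching with Stochastic Rewards:\\
Any Uncertainty in the Budgets Rules Out $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Any Uncertainty in the Budgets Rules Out $1-1/e$}
\institute{}
\maketitle

\begin{abstract}
When bids are small and budgets are known, the optimal competitive ratio of AdWords is $1-1/e$.
Online Matching with Stochastic Rewards with infinitesimal success probabilities is the same problem with hidden exponential budgets.
Against the stochastic benchmark, which is just as ignorant of the budgets as the algorithm, Huang, Jiang, Shen, Song, Wu, and Zhang (2023) obtained the ratio $0.611$.
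Whether $1-1/e$ is attainable has remained open.

We answer this question for all budget distributions at once.
If the budgets are i.i.d., positive, and of finite variance, then $1-1/e$ is attainable \emph{if and only if the budgets are deterministic}.
Every other distribution, however concentrated, forces a strictly smaller ratio on all randomized algorithms.
The same proof shows that unweighted Online $b$-Matching with Stochastic Rewards has optimal ratio strictly below $1-1/e$ for \emph{every} capacity $b$, even with infinitesimal probabilities.
The key is a gadget in which the uncertainty of one advertiser acts coherently on many scales, so that its cost to the algorithm exceeds the cost of exposing it by any desired factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Imagine that Bob owns a bicycle shop and buys one hundred clicks from a search engine.
The search engine decides who sees Bob's ad, but not who clicks on it.
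It therefore cannot tell how many impressions Bob's order will absorb, although it can predict this number to within about ten percent.
In effect, Bob is an advertiser whose budget is slightly uncertain.
Does such a slight uncertainty make it any harder to allocate impressions online?

Without uncertainty, the problem is well understood.
Karp, Vazirani, and Vazirani~\cite{KVV} showed that the optimal competitive ratio of Online Bipartite Matching is $1-\frac1e$.
Mehta, Saberi, Vazirani, and Vazirani~\cite{MSVV} obtained the same optimal ratio for AdWords, where bids are arbitrary but small compared to the known budgets.

Mehta and Panigrahi~\cite{MP} brought clicks into the model by letting each match succeed with an edge-dependent probability.
They observed that for infinitesimal probabilities, this amounts to AdWords with exponentially distributed budgets that are revealed only when they run out.
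They compared against an optimum with non-stochastic budgets, and showed that $1-\frac1e$ is then out of reach.
That comparison, however, charges the algorithm for randomness from which the optimum is exempt.

Goyal and Udwani~\cite{GU} removed this asymmetry with the \emph{stochastic benchmark}, which knows all future arrivals but not the outcomes of matches.
Against it, $1-\frac1e$ is attainable whenever the probabilities are equal or decomposable~\cite{GU,U24}.
It is also approached for arbitrary probabilities as the advertisers' capacities grow~\cite{GNR,AS}.
For unequal infinitesimal probabilities, Huang et al.~\cite{HJSSWZ} raised the ratio from $0.596$ to $0.611$ using their Stochastic Configuration LP.
Udwani~\cite{U26} recently beat $\frac12$ for arbitrary probabilities, and noted that no upper bound below $1-\frac1e$ is known in the unweighted setting.

These results suggest that uncertainty might cost nothing once the benchmark suffers from it too.
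Is $1-\frac1e$ the right answer?
If it is not, how little uncertainty suffices to restore it?

\subsection{Our Results}

We show that \emph{no positive amount of uncertainty is harmless}.
For a budget distribution $\mathcal D$, let $\Gamma(\mathcal D)$ be the optimal competitive ratio of randomized algorithms against the stochastic benchmark, in the limit of small bids.
The algorithm knows $\mathcal D$.
Section~\ref{sec:prelim} has the formal definitions.

\begin{theorem}
\label{thm:budgets}
Let $\mathcal D$ be a distribution on $(0,\infty)$ with finite variance.
If $\mathcal D$ is a point mass, then $\Gamma(\mathcal D)=1-\frac1e$.
Otherwise, $\Gamma(\mathcal D)<1-\frac1e$.
\end{theorem}

The first statement is the theorem of Mehta et al.~\cite{MSVV}, and the second is new.
It applies, for instance, when every budget is known to be either $1$ or $1.001$.
It also applies when each budget equals $1$ except with probability $0.001$, in which case it equals $\frac12$.

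In the pay-per-click model the algorithm has more information, because it sees every click and hence watches the budget run down.
This does not help enough.

\begin{theorem}
\label{thm:clicks}
For every integer $b\ge1$ there is an $\epsilon_b>0$ with the following property.
For every $\delta>0$, no randomized algorithm for unweighted Online $b$-Matching with Stochastic Rewards is $(1-\frac1e-\epsilon_b)$-competitive against the stochastic benchmark on instances whose success probabilities are at most $\delta$.
\end{theorem}

The case $b=1$ is the problem of Huang et al.~\cite{HJSSWZ}, so their $0.611$ cannot be improved to $1-\frac1e$ by any algorithm.
It also separates equal from unequal probabilities.
The case of general $b$ shows that the large-capacity limit of~\cite{GNR,AS} is not attained at any finite capacity.
Both theorems carry over to every stronger benchmark.
These include the benchmark that may reorder the arrivals~\cite{U26}, and the Path-based and Stochastic Configuration LPs~\cite{GU,HJSSWZ}.

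The gaps that we prove are very small, and we do not determine the optimal ratios.
What the theorems settle is when $1-\frac1e$ is attainable.

\begin{table}[t]
\centering
\caption{Competitive ratios against the stochastic benchmark, for infinitesimal bids or success probabilities.}
\label{tab:summary}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
& Algorithm & Upper bound \\
\midrule
Known budgets & $1-\frac1e$ \cite{MSVV} & $1-\frac1e$ \cite{MSVV} \\[2pt]
Any other i.i.d.\ budgets (Theorem~\ref{thm:budgets}) & $0.522$ \cite{U25} & $1-\frac1e \;\to\; \boldsymbol{<1-\frac1e}$ \\[2pt]
Stochastic rewards, equal probabilities & $1-\frac1e$ \cite{GU} & $1-\frac1e$ \cite{AS} \\[2pt]
Stochastic rewards, any fixed $b$ (Theorem~\ref{thm:clicks}) & $0.611$ \cite{HJSSWZ} & $1-\frac1e \text{ \cite{AS}} \;\to\; \boldsymbol{<1-\frac1e}$ \\
\bottomrule
\end{tabular}
\end{table}

\smallskip\noindent
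\emph{Techniques.~}
We start from the upper-triangular instance, on which $1-\frac1e$ is tight, and insert a gadget near its end.
To keep up with that instance, the algorithm must spend most of the total budget.
Since it cannot foresee the budgets, it will exhaust a constant fraction of the advertisers.

The gadget pairs one advertiser, the \emph{guest}, with a large group of nearly exhausted advertisers, the \emph{hosts}.
They compete for a sequence of impressions.
The instance is calibrated so that the algorithm breaks even if it gives an amount $\Lambda$ of these impressions to the guest.
If the guest is already exhausted, this amount falls to the hosts, who run out early.
The resulting loss is $\Lambda^2/2$.

The calibration has a cost for the adversary, which is also of order $\Lambda^2$.
With a small uncertainty, the loss is rare and this cost would dominate.
We overcome this by spreading $\Lambda$ evenly over $J$ geometric scales of the hosts' remaining lifetime, and letting the guest's bids shrink from one scale to the next.
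The costs of the scales add up separately, to $J\cdot O((\Lambda/J)^2)=O(\Lambda^2/J)$.
An exhausted guest is absent on all scales at once, so the loss is still $\Lambda^2/2$.
For large $J$ the loss dominates.

One more ingredient is needed.
The benchmark gives these impressions only to a few guests, and the algorithm must not learn which ones.
Hosts therefore leave the gadget on a fixed schedule, whether or not the benchmark has served them.
Those that it skipped reappear at the very end of the instance.

\subsection{Related Works}

The stochastic budget viewpoint is due to Mehta and Panigrahi~\cite{MP}.
Against their non-stochastic benchmark, Huang and Zhang~\cite{HZ} and Huang et al.~\cite{HJSSWZ} analyzed Stochastic Balance and Ranking with the Configuration LP.
The upper bound of $0.621$ in~\cite{MP} was improved by Zhang et al.~\cite{ZSZJD}.
These upper bounds use equal probabilities, and thus cannot extend to the stochastic benchmark.
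Albers and Schubert~\cite{AS} proved the upper bound $1-\frac1e$ against the stochastic benchmark.

Udwani~\cite{U25} studied AdWords with adversarial unknown budgets, and showed that Perturbed Greedy is $0.522$-competitive.
Liang et al.~\cite{LTXZZ} proved that this algorithm is not $(1-\frac1e)$-competitive for AdWords under any perturbation function.
Udwani~\cite{U24,U26} transferred such bounds to vertex-weighted stochastic rewards.
These works identify the obstacle that we also exploit: the ratio between two advertisers' bids may change over time.
Their bounds concern one family of algorithms, whereas ours apply to all algorithms.

The closest work in method is that of Panigrahi and Zhang~\cite{PZ}.
They showed that AdWords with known budgets and \emph{large} bids has optimal ratio below $1-\frac1e$.
We follow them in placing a gadget between two upper-triangular phases of the kind introduced in~\cite{KVV}, and in tracking the average remaining budget.
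Their gadget relies on the indivisibility of large bids, whereas ours works with infinitely divisible impressions.

\subsection{Paper Outline}

Section~\ref{sec:prelim} defines the two models and isolates the properties that we need from them.
Section~\ref{sec:instance} constructs the hard distribution.
Section~\ref{sec:benchmark} shows that the stochastic benchmark collects almost all budgets.
Section~\ref{sec:online} bounds the online algorithms and completes the proofs.

\section{Preliminaries}
\label{sec:prelim}

We write $x^+=\max\{x,0\}$.

\subsection{Model}

There is a set $U$ of offline vertices.
Online vertices arrive one by one, and each online vertex $v$ reveals a \emph{bid} $c_{uv}\ge0$ for every $u\in U$.
The algorithm immediately matches $v$ to at most one offline vertex.
The \emph{load} $\ell_u$ is the sum of the bids matched to $u$.
The instance is fixed in advance, and is independent of the randomness of the model and of the algorithm.
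We treat two models together.

\smallskip\noindent
\emph{Stochastic Budgets.~}
Each $u$ independently draws a budget $\theta_u$ from $\mathcal D$.
The algorithm learns $\theta_u$ only when $\ell_u\ge\theta_u$.
The objective is $\sum_u\min\{\ell_u,\theta_u\}$.
We assume that $\mathcal D$ is supported on $(0,\infty)$, has finite variance, and is not a point mass.
By scaling, its mean is $1$.
The \emph{residual} of $u$ is $R_u=(\theta_u-\ell_u)^+$.
We let $\theta$ denote a random variable with law $\mathcal D$.

\smallskip\noindent
\emph{Stochastic Rewards with Capacity $b$.~}
A match of $v$ to $u$ succeeds independently with probability $p_{uv}$, and the algorithm sees the outcome.
Each offline vertex earns a reward for each of its first $b$ successes.
We scale the reward to $\frac1b$, and define the bid as $c_{uv}=p_{uv}/b$.
The residual $R_u$ is $1$ minus the reward that $u$ has earned so far.
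In this model, $\theta$ denotes the average of $b$ independent exponential variables of mean $1$.

\smallskip\noindent
\emph{Common Features.~}
We call $u$ \emph{exhausted} if $R_u=0$.
In both models, the expected objective equals $|U|$ minus the expected sum of the final residuals.
Moreover, conditioned on the budgets and on all past events, \emph{a match decreases the residual by at most its bid in expectation}.
We call this decrease the \emph{gain} of the match.

\smallskip\noindent
\emph{Benchmark.~}
The stochastic benchmark $\SOPT$ is the best expected objective of a policy that knows the whole instance.
The policy must process the online vertices in their arrival order, and it receives the same feedback as an online algorithm.
An algorithm is $\Gamma$-competitive on a class of instances if its expected objective $\ALG$ is at least $\Gamma\cdot\SOPT$ on each of them.
We define $\Gamma(\mathcal D)$ as the limit, as $\delta\to0$, of the supremum of achievable ratios on instances with all bids at most $\delta$.

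\subsection{Exhaustion}

The next lemma is the only place where we use uncertainty.
It says that an algorithm cannot make residuals small while keeping them positive.

\begin{lemma}
\label{lem:exhaustion}
There are constants $0\le q<1$ and $K\ge1$, depending only on the model, such that for any online algorithm, any instance, and any offline vertex $u$, after any fixed number of arrivals:
\[
    \Pr[R_u>0]~\le~q+K\cdot\E[R_u]~.
\]
\end{lemma}

\begin{proof}
For stochastic rewards, $R_u>0$ implies $R_u\ge\frac1b$.
Take $q=0$ and $K=b$.

For stochastic budgets, choose $s>0$ with $0<\Pr[\theta>s]<1$.
Let $q=\Pr[\theta>s]$ and $K=1/\E(\theta-s)^+$.
Condition on the algorithm's random bits and on the budgets of the other vertices.
Let $L$ be the load that $u$ would have at the given time if its budget were infinite.
The actual run agrees with this imaginary run until $u$ is exhausted, so $R_u=(\theta_u-L)^+$.
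If $L\ge s$, then $\Pr[R_u>0]\le q$.
If $L<s$, then $K\cdot\E[R_u]\ge1$.
Averaging over the conditioning proves the lemma.
\qed\end{proof}

\subsection{Streams and Eliminations}

Fix a large integer $M$.
A \emph{stream} with masses $(s_u)_{u\in U}$ is a block of $M$ identical online vertices whose bids are $s_u/M$.
Unspecified masses are zero.
Our instances consist of streams whose number and masses do not depend on $M$, so all bids tend to zero as $M\to\infty$.

A policy \emph{serves} a set of vertices with a stream if it matches each online vertex of the stream to the first unexhausted vertex of the set.

\begin{lemma}
\label{lem:serve}
Consider $k$ vertices with zero load.
Suppose that a policy first gives each of them load $D\ge0$, using fixed whole streams.
It then serves them with a stream that has mass $s$ for each of them.
As $M\to\infty$, their expected total residual tends to
\[
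    \E\Big(\sum_{i=1}^k(\theta_i-D)^+-s\Big)^+,
\]
where $\theta_1,\dots,\theta_k$ are independent copies of $\theta$.
\end{lemma}

\begin{proof}
Let $Z=\sum_i(\theta_i-D)^+$.
With stochastic budgets, the last stream overshoots each budget by at most $s/M$.
The total residual thus lies between $(Z-s)^+$ and $(Z-s)^++ks/M$.

With stochastic rewards, give each vertex a Poisson process of rate $b$ along its load.
The outcome of a match with bid $c$ can be coupled with the number of Poisson points in an interval of length $c$, except with probability $O(c^2)$.
These probabilities sum to $O(1/M)$, and the residuals are bounded, so we may pass to the Poisson limit.
Let $\theta_i$ be the position of the $b$-th point of vertex $i$; it is distributed as $\theta$.
The total load that the vertices still need at the end is $(Z-s)^+$.
By memorylessness, a vertex with residual $R$ needs further load $R$ in expectation.
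The lemma follows.
\qed\end{proof}

An \emph{elimination} on a set $A$ proceeds in rounds.
At first, all vertices of $A$ are \emph{active}.
In each round a stream arrives, whose masses within $A$ are equal on the active vertices and zero on the others.
Then a uniformly random \emph{batch} of active vertices, of a prescribed size, becomes inactive.
The batch is chosen independently of everything that has happened so far.

\begin{lemma}
\label{lem:average}
Let $x_0$ be the expected average residual of $A$ before an elimination.
Let $n_j$ be the number of active vertices during stream $j$, and let $g_j$ be their total expected gain from it.
After round $i$, both the $i$-th batch and the remaining active vertices have expected average residual
\[
    x_i~=~x_0-\sum_{j\le i}\frac{g_j}{n_j}~.
\]
The same holds conditioned on any information determined before the elimination.
\end{lemma}

\begin{proof}
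Stream $i$ lowers the expected average residual of the active vertices by $g_i/n_i$.
A uniformly random subset of them has the same average in expectation, and so does its complement.
\qed\end{proof}

\section{The Hard Distribution}
\label{sec:instance}

Theorem~\ref{thm:clicks} and the second statement of Theorem~\ref{thm:budgets} are the two cases of the following.

\begin{theorem}
\label{thm:main}
In either model there is an $\epsilon>0$ such that for any $\delta>0$ and any randomized online algorithm, some instance with all bids at most $\delta$ satisfies $\ALG\le(1-\frac1e-\epsilon)\cdot\SOPT$.
\end{theorem}

The remainder of the paper proves this theorem.

\subsection{Parameters}

With $q$ and $K$ from Lemma~\ref{lem:exhaustion}, let
\[
    a=\frac{1-q}{2K}~,\qquad y=1-e^{-a}~,\qquad J=\frac{8}{(1-q)\,y}~.
\]
Here $a$ will be the average residual of the guests when the gadgets begin, and $y$ will be the marginal value of a guest's residual.
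For a number $0<\rho\le\frac12$, let
\[
    \Lambda=\rho e^{-J}~,\qquad T=\rho+\Lambda~,\qquad \Delta=\frac{(1-q)\Lambda^2}{8}=\frac{\Lambda^2}{Jy}~,\qquad \bar D=\frac{2\rho^2}{y}~.
\]
Fix $\rho$ small enough that
\begin{equation}
\label{eqn:rho}
    \frac{K\Lambda^2}{2}\le y~,\qquad \bar D\le1~,\qquad \bar D\cdot\Pr[\theta<\bar D]\le\frac{\Delta}{16}~.
\end{equation}
The last condition can be met because $\bar D/\Delta$ does not depend on $\rho$, and $\theta>0$ almost surely.

\smallskip\noindent
\emph{The Guest's Share.~}
A gadget runs during a time interval $[0,T]$.
The benchmark will give the impressions at time $t$ to the guest with probability about
\[
    \eta(t)=
    \begin{cases}
        \dfrac{\Lambda}{J(\rho-t)} & 0\le t\le\rho-\Lambda~;\\[2ex]
        0 & \rho-\Lambda<t\le T~.
    \end{cases}
\]
Since $\ln(\rho/\Lambda)=J$, we have $\int_0^T\eta(t)\D t=\Lambda$.
Also, $\eta(t)\le1/J\le y$ for all $t$.

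We discretize time with an integer $w\ge2$.
Let $I=\lfloor Tw\rfloor$, which is at most $w$.
For $1\le i\le I$, define
\[
    t_i=\frac iw~,\qquad \eta_i=\eta(t_i)~,\qquad \sigma_i=\frac1w\sum_{j=i}^I(1-\eta_j)~,\qquad d_i=\frac{\sigma_i}{yw}~.
\]
The number $d_i$ will be the guest's mass in the $i$-th stream.
At most $\rho w$ indices have $\eta_i>0$, and $\sigma_i\le T\le2\rho$.
Hence,
\begin{equation}
\label{eqn:total-d}
    \sum_{i:\,\eta_i>0}d_i~\le~\bar D~.
\end{equation}

Three sums will appear in the analysis.
With $\kappa=\frac{w+1}{w-1}$, they are
\[
    L_1=\frac1w\sum_{i=1}^I(1-\eta_i)(\rho-\kappa t_i)~,\quad
    L_0=\frac1w\sum_{i:\,t_i\le\rho}(1-\eta_i)(\rho-\kappa t_i)~,\quad
    Q=\sum_{i=1}^Id_i\Big(y\eta_i-\frac{\eta_i^2}{2}\Big)~.
\]

\begin{lemma}[Many Scales]
\label{lem:scales}
For all sufficiently large $w$:
\[
    L_1+Q~\ge~\frac{\rho^2}{2}-\frac{9\Delta}{8}~,\qquad\qquad
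    L_0-L_1~\ge~\frac{\Lambda^2}{2}-\frac{\Delta}{8}~.
\]
\end{lemma}

\begin{proof}
Let $\sigma(t)=\int_t^T(1-\eta(s))\D s$.
Then $\sigma(0)=\rho$, and therefore
\[
    \rho-t~=~\sigma(t)-\int_0^t\eta(s)\D s~.
\]
As $w\to\infty$, we have $\kappa\to1$ and $\max_i|\sigma_i-\sigma(t_i)|\to0$.
The three sums are Riemann sums of bounded piecewise continuous functions.
Using the above identity, $\sigma'=-(1-\eta)$, and a change in the order of integration, we get:
\begin{align*}
    L_1&~\to~\int_0^T\big(1-\eta(t)\big)(\rho-t)\D t~=~\frac{\rho^2}{2}-\int_0^T\sigma\eta~,\\
    Q&~\to~\int_0^T\sigma\eta-\frac{1}{2y}\int_0^T\sigma\eta^2~,\\
    L_0-L_1&~\to~\int_\rho^T(t-\rho)\D t~=~\frac{\Lambda^2}{2}~.
\end{align*}
Wherever $\eta(t)>0$, we have $\sigma(t)\le\rho+\Lambda-t\le2(\rho-t)$.
Thus,
\[
    \frac1{2y}\int_0^T\sigma\eta^2~\le~\frac{\Lambda^2}{yJ^2}\int_0^{\rho-\Lambda}\frac{\D t}{\rho-t}~=~\frac{\Lambda^2}{Jy}~=~\Delta~.
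\]
The limit of $L_1+Q$ is therefore at least $\frac{\rho^2}{2}-\Delta$, and both claims follow.
\qed\end{proof}

Fix such a $w$.
The next lemma sets the batch size inside a gadget.

\begin{lemma}[Batch Size]
\label{lem:batch}
There is an integer $k\ge1$ such that
\[
    w\cdot\E\Big(\sum_{i=1}^k\theta_i-\Big(1+\frac1w\Big)k\Big)^+~\le~\frac{\Delta}{16}~.
\]
\end{lemma}

\begin{proof}
Let $V_k=\sum_{i\le k}\theta_i-k$.
We have
\[
    \Big(V_k-\frac kw\Big)^+~\le~w\cdot\frac{V_k^2}{k}\cdot\mathbf 1\Big[V_k>\frac kw\Big]~.
\]
By the central limit theorem, $V_k^2/k$ converges in distribution to a variable of mean $\Var\,\theta$.
Each $V_k^2/k$ has this same mean, so the sequence is uniformly integrable.
Since $\Pr[V_k>k/w]\to0$, the expectation of the right-hand side tends to $0$.
\qed\end{proof}

Fix such a $k$, and let $n=(wk)^2$ be the number of hosts in a gadget.
The number of gadgets is $N=m^2$ for a large integer $m$.
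The remaining parameters are chosen in the order $m$, then a mass $S$, then $M$.
We write $o(1)$ for terms that vanish as $m\to\infty$, uniformly over all algorithms and all $S$ and $M$.

\subsection{Construction}

There are $m\lfloor me^{1-a}\rfloor$ \emph{guests} and $m\lfloor mne^{1-\rho/\sqrt n}\rfloor$ \emph{hosts}.
In particular,
\begin{equation}
\label{eqn:size}
    \frac{|U|}{eN}~\le~e^{-a}+ne^{-\rho/\sqrt n}~\le~e^{-a}+n-\rho\sqrt n+\frac{\rho^2}{2}~.
\end{equation}
A vertex that is \emph{retired} has no positive bids after its batch becomes inactive.
The instance has five phases, and all of its random choices are independent.

\smallskip\noindent
\textbf{Phase 1 (Guests).~}
Run an elimination on the guests with batches of size $m$ and streams of mass $m$, until $N$ guests remain active.
All batches are retired.

\smallskip\noindent
\textbf{Phase 2 (Hosts).~}
Do the same on the hosts, until $Nn$ hosts remain active.

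\smallskip\noindent
\textbf{Phase 3 (Gadgets).~}
Partition the remaining hosts uniformly at random into $N$ groups of size $n$, one group for each remaining guest.
For each remaining guest $u$ in turn, run an elimination on its group with $I$ rounds and batches of size $k$.
Stream $i$ has mass $(1+\frac1w)k$ for the active hosts of the group, and mass $d_i$ for $u$.
Whether these batches are retired is decided in Phase~5.

\smallskip\noindent
\textbf{Phase 4 (Guests Again).~}
Partition the $N$ remaining guests uniformly at random into batches numbered $1,\dots,m$, each of size $m$.
Let $j(u)$ be the number of $u$'s batch.
Run $\lfloor ym\rfloor$ rounds of elimination on these guests, retiring batch $j$ in round $j$.
Stream $j$ has mass $m(1-D_j)$, where
\[
    D_j=\sum_{i:\,\eta_i\ge j/m}d_i~.
\]
By Eqns.~\eqref{eqn:rho} and~\eqref{eqn:total-d}, we have $D_j\le\bar D\le1$.

\smallskip\noindent
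\textbf{Phase 5 (Return).~}
The $i$-th batch of hosts in the gadget of $u$ is \emph{spared} if $\eta_i\ge j(u)/m$, and is retired otherwise.
Every vertex that is not retired now receives a private stream of mass $S$.

\smallskip
Note that nothing that arrives during the first three phases depends on the numbers $j(u)$.

\section{The Stochastic Benchmark}
\label{sec:benchmark}

\begin{lemma}
\label{lem:benchmark}
For all sufficiently large $m$, $S$, and $M$, chosen in this order, every instance in the support of the distribution satisfies
\[
    \SOPT~\ge~|U|-\frac{N\Delta}{4}~.
\]
\end{lemma}

\begin{proof}
Consider the following policy, which knows the instance but not the budgets or outcomes.
\begin{itemize}
    \item In Phases 1, 2, and 4, it uses each stream to serve the batch of that round.
    \item In the gadget of $u$, it gives all of stream $i$ to $u$ if the $i$-th batch is spared. Otherwise, it uses the stream to serve that batch.
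    \item In Phase 5, it matches each private stream to its only neighbor.
\end{itemize}
Every vertex is served exactly once.
It has zero load until then, except that a guest in batch $j$ of Phase~4 has received load $D_j$ in its gadget.
We bound the expected residuals in the limit $M\to\infty$ using Lemma~\ref{lem:serve}.

A batch of Phase 1 or 2 leaves $\E(\sum_{i\le m}\theta_i-m)^+\le\sqrt{m\,\Var\,\theta}$.
For batch $j$ of Phase 4, we use the identity $(\theta-D_j)^+=\theta-D_j+(D_j-\theta)^+$.
This batch leaves at most
\[
    \E\Big(\sum_{i\le m}\theta_i-m\Big)^++m\,\E(D_j-\theta)^+~\le~\sqrt{m\,\Var\,\theta}+m\bar D\cdot\Pr[\theta<\bar D]~.
\]
There are at most $|U|/m$ batches in these three phases, and $|U|\le e(n+1)N$.
The square roots thus sum to $o(1)\cdot N$, which is at most $N\Delta/16$ for large $m$.
The other terms sum to at most $N\Delta/16$ by Eqn.~\eqref{eqn:rho}.

Each gadget has at most $w$ batches.
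By Lemma~\ref{lem:batch}, the retired ones leave at most $N\Delta/16$ over all gadgets.

The vertices served in Phase 5 leave at most $|U|\cdot\E(\theta-S)^+$, which is at most $N\Delta/32$ for large $S$.
Finally, the support is finite, so for large $M$ the total error from passing to the limit is at most $N\Delta/32$ on every instance.
The five bounds sum to $N\Delta/4$.
\qed\end{proof}

\section{Online Algorithms}
\label{sec:online}

Fix any randomized online algorithm.
In this section, expectations are also taken over the instance.

\begin{lemma}
\label{lem:online}
For all sufficiently large $m$, and all $S$ and $M$:
\[
    \E[\ALG]~\le~\Big(1-\frac1e\Big)|U|-\frac{N\Delta}{2}~.
\]
\end{lemma}

The residual of a retired vertex is lost for good.
Define the \emph{loss} of a phase as the expected total residual of the retired vertices in its batches.
It suffices to show that the losses of Phases 1 to 4 sum to at least $\frac1e|U|+\frac12N\Delta$.
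We bound them one at a time.

\subsection{The First Two Phases}

Let $\mathcal F$ consist of the guests' budgets, the algorithm's random bits, and all events of Phase~1.
Among the $N$ guests that remain after Phase 1, let $x$ be the expected average residual at that moment.
Let $\alpha$ be the expected fraction of them that are not exhausted.
Applying Lemma~\ref{lem:exhaustion} to each instance and averaging gives
\begin{equation}
\label{eqn:alpha}
    \alpha~\le~q+Kx~.
\end{equation}

\begin{lemma}[Warm-up]
\label{lem:warmup}
The loss of Phase 1 is at least $N(1-a-o(1))$, and $x\ge a$.
The loss of Phase 2 is at least $N(n-\rho\sqrt n-o(1))$.
Conditioned on $\mathcal F$, the hosts that remain after Phase 2 have expected average residual at least $\rho/\sqrt n$.
\end{lemma}

\begin{proof}
Consider either phase, and suppose that it goes from $j_0m$ to $j_1m$ active vertices.
Let $H=\sum_{l=j_1+1}^{j_0}\frac1l$.
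The initial expected average residual is $1$.
For the hosts, this also holds conditioned on $\mathcal F$.

Each stream yields an expected gain of at most $m$.
By Lemma~\ref{lem:average}, the expected average residual after the round with $jm$ active vertices is at least $1-\sum_{l=j}^{j_0}\frac1l$.
Hence, the remaining vertices have expected average residual at least $1-H$, and the loss is at least
\[
    m\sum_{j=j_1+1}^{j_0}\Big(1-\sum_{l=j}^{j_0}\frac1l\Big)~=~m\sum_{l=j_1+1}^{j_0}\Big(1-\frac{l-j_1}{l}\Big)~=~j_1m\cdot H~.
\]
It remains to note that $H\le\ln(j_0/j_1)$ and $H=\ln(j_0/j_1)-o(1)$.
This logarithm is at most, and tends to, $1-a$ in Phase 1 and $1-\rho/\sqrt n$ in Phase 2.
\qed\end{proof}

\subsection{The Gadgets}

Let $G$ be the expected gain of a remaining guest in Phase 3, averaged over the $N$ guests.

\begin{lemma}[Gadgets]
\label{lem:gadget}
The loss of Phase 3 is at least
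\[
    N\Big(L_1+(1-\alpha)(L_0-L_1)+yG\Big)~.
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal F$, and consider the gadget of a guest $u$.
Let $z_i$ be the expected fraction of stream $i$ that the algorithm matches to $u$, and let $G_u$ be the expected gain of $u$.
Then,
\begin{equation}
\label{eqn:guest-gain}
    yG_u~\le~y\sum_{i=1}^Id_iz_i~=~\frac1w\sum_{i=1}^I\sigma_iz_i~.
\end{equation}

Let $X_i\ge0$ be $\sqrt n$ times the expected average residual of the active hosts after round $i$.
The group is a uniformly random subset of the remaining hosts, so $X_0\ge\rho$ by Lemma~\ref{lem:warmup}.
The hosts gain at most $(1-z_i)(1+\frac1w)k$ from stream $i$.
At least $n-wk\ge n(1-\frac1w)$ of them are active at any time.
Since $\sqrt n=wk$, Lemma~\ref{lem:average} gives
\begin{equation}
\label{eqn:hosts}
    X_i~\ge~\rho-\frac\kappa w\sum_{j\le i}(1-z_j)~\ge~\rho-\kappa t_i+\frac1w\sum_{j\le i}z_j~.
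\end{equation}

The $i$-th batch has expected total residual $kX_i/\sqrt n=X_i/w$.
It is spared with probability at most $\eta_i$.
This event depends only on $j(u)$, and is thus independent of the first three phases.
The loss of the gadget is therefore at least
\[
    \frac1w\sum_{i=1}^I(1-\eta_i)X_i~.
\]

We now substitute Eqn.~\eqref{eqn:hosts} into all terms and exchange the order of summation.
By the definition of $\sigma_j$ and by Eqn.~\eqref{eqn:guest-gain}, the loss is at least
\[
    L_1+\frac1w\sum_{j=1}^I\sigma_jz_j~\ge~L_1+yG_u~.
\]

If $u$ is exhausted after Phase 1, we use a different bound.
In this case $G_u=0$.
Apply $X_i\ge\rho-\kappa t_i$ when $t_i\le\rho$, and $X_i\ge0$ otherwise.
The loss is then at least $L_0=L_0+yG_u$.

Whether $u$ is exhausted is determined by $\mathcal F$.
Summing over the guests and averaging over $\mathcal F$ proves the lemma.
\qed\end{proof}

\subsection{The Fourth Phase}

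\begin{lemma}[Remaining Guests]
\label{lem:final}
The loss of Phase 4 is at least
\[
    N\Big(a-y+y(x-a)-yG+Q-o(1)\Big)~.
\]
\end{lemma}

\begin{proof}
The phase starts with expected average residual $x-G\in[0,1]$.
Let $r=\lfloor ym\rfloor$.
Stream $l$ has mass $m(1-D_l)$, and there are $m(m-l+1)$ active guests when it arrives.
By Lemma~\ref{lem:average}, the loss divided by $N$ is at least
\[
    \frac1m\sum_{j=1}^r\Big(x-G-\sum_{l\le j}\frac{1-D_l}{m-l+1}\Big)
    ~=~\underbrace{\vphantom{\sum_{l=1}^r}\frac rm(x-G)}_{(a)}
    -\underbrace{\frac1m\sum_{l=1}^r\frac{r-l+1}{m-l+1}}_{(b)}
    +\underbrace{\frac1m\sum_{l=1}^rD_l\,\frac{r-l+1}{m-l+1}}_{(c)}~.
\]
Part $(a)$ is at least $y(x-G)-o(1)$.
Since $\ln(1-y)=-a$, part $(b)$ tends to
\[
    \int_0^y\frac{y-\zeta}{1-\zeta}\D\zeta~=~y-(1-y)a~.
\]
For part $(c)$, we use $\frac{r-l+1}{m-l+1}\ge y-\frac lm$, the definition of $D_l$, and $\eta_i\le y$:
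\[
    (c)~\ge~\sum_{i=1}^Id_i\cdot\frac1m\sum_{1\le l\le\eta_im}\Big(y-\frac lm\Big)~=~Q-o(1)~.
\]
Combining the three parts proves the lemma.
\qed\end{proof}

\subsection{Putting It Together}

\begin{proof}[of Lemma~\ref{lem:online}]
Add the bounds of Lemmas~\ref{lem:warmup}, \ref{lem:gadget}, and~\ref{lem:final}.
The terms $yG$ cancel, and $(1-a)+(a-y)=e^{-a}$.
The total loss divided by $N$ is thus at least
\[
    e^{-a}+n-\rho\sqrt n+(L_1+Q)+(1-\alpha)(L_0-L_1)+y(x-a)-o(1)~.
\]
By Lemma~\ref{lem:scales} and Eqn.~\eqref{eqn:size}, this is at least
\[
    \frac{|U|}{eN}+\underbrace{(1-\alpha)\frac{\Lambda^2}{2}+y(x-a)}_{(\star)}-\frac{5\Delta}{4}-o(1)~.
\]
Eqn.~\eqref{eqn:alpha} and the choice of $a$ give $1-\alpha\ge\frac{1-q}{2}-K(x-a)$.
Since $x\ge a$, and $K\Lambda^2/2\le y$ by Eqn.~\eqref{eqn:rho}, we get
\[
    (\star)~\ge~\frac{(1-q)\Lambda^2}{4}+\Big(y-\frac{K\Lambda^2}{2}\Big)(x-a)~\ge~2\Delta~.
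\]
The total loss is therefore at least $\frac1e|U|+N(\frac34\Delta-o(1))$.
For large $m$, this is at least $\frac1e|U|+\frac12N\Delta$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Fix $m$ and $S$ as required by Lemmas~\ref{lem:benchmark} and~\ref{lem:online}.
Given $\delta$, take $M$ large enough for Lemma~\ref{lem:benchmark} and so that all bids, and all success probabilities, are at most $\min\{\delta,1\}$.
By Lemma~\ref{lem:online}, some instance in the support has $\ALG\le(1-\frac1e)|U|-\frac12N\Delta$.
On this instance, Lemma~\ref{lem:benchmark} gives
\[
    \ALG~\le~\Big(1-\frac1e\Big)\Big(\SOPT+\frac{N\Delta}{4}\Big)-\frac{N\Delta}{2}~\le~\Big(1-\frac1e\Big)\SOPT-\frac{N\Delta}{4}~.
\]
Finally, $\SOPT\le|U|\le e(n+1)N$.
The theorem follows with $\epsilon=\frac{\Delta}{4e(n+1)}$, which does not depend on $\delta$.
\qed\end{proof}

\noindent
\emph{Remark.~}
Lemma~\ref{lem:exhaustion} is applied only to the guests.
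The proof therefore goes through if all hosts have budgets known to equal $1$.
Lemma~\ref{lem:batch} holds for every large $k$, so the guests can be made an arbitrarily small fraction of the offline vertices.
Moreover, every online vertex in the construction has at most two distinct positive bids.

\begin{thebibliography}{99}

\bibitem{AS}
Albers, S., Schubert, S.:
Online $b$-matching with stochastic rewards.
arXiv:2411.16947 (2024)

\bibitem{GNR}
Golrezaei, N., Nazerzadeh, H., Rusmevichientong, P.:
Real-time optimization of personalized assortments.
Management Science (2014)

\bibitem{GU}
Goyal, V., Udwani, R.:
Online matching with stochastic rewards: Optimal competitive ratio via path-based formulation.
Operations Research (2023)

\bibitem{HJSSWZ}
Huang, Z., Jiang, H., Shen, A., Song, J., Wu, Z., Zhang, Q.:
Online matching with stochastic rewards: Advanced analyses using configuration linear programs.
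arXiv:2309.10289 (2023)

\bibitem{HZ}
Huang, Z., Zhang, Q.:
Online primal dual meets online matching with stochastic rewards: Configuration LP to the rescue.
In: STOC (2020)

\bibitem{KVV}
Karp, R.M., Vazirani, U.V., Vazirani, V.V.:
An optimal algorithm for on-line bipartite matching.
In: STOC (1990)

\bibitem{LTXZZ}
Liang, J., Tang, Z.G., Xu, Y.E., Zhao, Y., Zhou, R.:
On the perturbation function of Ranking and Balance for weighted online bipartite matching.
In: ESA (2023)

\bibitem{MP}
Mehta, A., Panigrahi, D.:
Online matching with stochastic rewards.
In: FOCS (2012)

\bibitem{MSVV}
Mehta, A., Saberi, A., Vazirani, U.V., Vazirani, V.V.:
AdWords and generalized online matching.
Journal of the ACM (2007)

\bibitem{PZ}
Panigrahi, D., Zhang, I.:
The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$.
arXiv:2610.41136 (2026)

\bibitem{U24}
Udwani, R.:
When stochastic rewards reduce to deterministic rewards in online bipartite matching.
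In: SOSA (2024). arXiv:2308.09767

\bibitem{U25}
Udwani, R.:
Adwords with unknown budgets and beyond.
Management Science (2025)

\bibitem{U26}
Udwani, R.:
Online matching with arbitrary stochastic rewards.
arXiv:2611.03598 (2026)

\bibitem{ZSZJD}
Zhang, Q., Shen, A., Zhang, B., Jiang, H., Du, B.:
Online matching with stochastic rewards: Provable better bound via adversarial reinforcement learning.
In: ICML (2024)

\end{thebibliography}

\end{document}
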